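# Large deviations for every graphon and every exchangeable array, and the chromatic number of W-random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every graphon $W$, the random graph $\mathbb G(n,W)$ satisfies a large deviation principle at speed $n^2$, and we identify the rate function. This is the one speed left open by Grebík and Pikhurko. The proof treats the matrix of edge laws as a weighted graph in its own right and takes its limit as a probability-graphon. It applies to weighted graphs and to exchangeable arrays of every dimension. Using one step of the method, we also prove the conjecture of Martinsson, Panagiotou, Su and Trujić on $\chi(\mathbb G(n,W))$ for every $W$ bounded away from 1.

## 1. Results

Let $Z$ be a compact metric space, and let $\mathcal P=\mathcal P(Z)$ be the compact space of probability measures on $Z$. We write $p(g)=\int g\,dp$. Relative entropy is $H(q|p)$ and Lebesgue measure is $\lambda$.

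Random elements $\zeta_n$ satisfy the *large deviation principle* (LDP) with speed $s_n$ and good rate function $I$ if $I$ has compact sublevel sets and, for all open $O$ and closed $F$,
$$\liminf s_n^{-1}\log\mathbb P(\zeta_n\in O)\ge-\inf_O I,\qquad \limsup s_n^{-1}\log\mathbb P(\zeta_n\in F)\le-\inf_F I .$$

### 1.1 Graphon sampling

A *probability-graphon on $Z$* [1] is a symmetric Borel map $W:[0,1]^2\to\mathcal P$. To sample $\mathbb G(n,W)$, take independent uniform $X_1,\dots,X_n\in[0,1]$ and give the pairs $ij$ conditionally independent weights with laws $W(X_i,X_j)$.

Put $W^\psi(x,y)=W(\psi(x),\psi(y))$. Write $U\sim V$ if $U^\psi=V^{\psi'}$ a.e. for some measure-preserving $\psi,\psi'$. Let $\widetilde{\mathcal W}(Z)$ be the quotient space with the cut distance. A weighted graph is identified with its step function. For $Z=\{0,1\}$ these are the usual graphons and $W$-random graphs.

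Call a Borel map $\psi:[0,1]\to[0,1]$ *nonsingular* if $\psi_*\lambda\ll\lambda$. Following [13], let $\mathrm{RN}(W)$ be the closure in $\widetilde{\mathcal W}(Z)$ of $\{W^\psi:\psi\text{ nonsingular}\}$.

**Previous results.** Chatterjee and Varadhan [5] proved the LDP at speed $n^2$ for constant graphons. For models with deterministic vertex types, it was extended to block models by Borgs, Chayes, Gaudio, Petti and Sen [4]. Dhara and Sen [8] and Markering [18] treated such models with non-block kernels, the latter assuming $\log W,\log(1-W)\in L^1$.

For $\mathbb G(n,W)$ itself, Grebík and Pikhurko [13] settled every speed not of order $n^2$. At speed $n^2$ they treated step graphons, and a degenerate class, containing the $\{0,1\}$-valued graphons, whose rate functions take only the values $0$ and $\infty$. For weighted graphs, Dionigi and Zucal [10] treated constant $W$ on compact $Z$.

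**Theorem A.** *For every probability-graphon $W$ on $Z$, and in particular for every graphon, $\mathbb G(n,W)$ satisfies the LDP in $\widetilde{\mathcal W}(Z)$ with speed $n^2$ and good rate function*
$$R_W(U)=\min\Big\{\frac12\int_{[0,1]^2}H\big(U'(x,y)\,\big|\,V(x,y)\big)\,dx\,dy\ :\ U'\sim U,\ V\in\mathrm{RN}(W)\Big\}.$$

No regularity or integrability is assumed. Together with [13], this gives the LDP for every graphon at every speed considered there.

### 1.2 Exchangeable arrays

Fix $d\ge1$. Let $E_n$ be the set of $d$-subsets of $[n]$, let $N_n=\binom nd$, and let $E_\infty$ be the set of $d$-subsets of $\mathbb N$. The restriction of an array $a$ to $E_k$ is $a|_k$.

A random array indexed by $E_\infty$ is *exchangeable* if its law is invariant under permutations of $\mathbb N$. It is *dissociated* if its restrictions to disjoint finite vertex sets are independent. For a compact metric space $S$, let $\mathcal D(S)$ be the set of laws of dissociated exchangeable $S$-valued arrays. It is closed in $\mathcal P(S^{E_\infty})$, hence compact.

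For $a\in S^{E_n}$, let $\operatorname{Emp}(a)\in\mathcal D(S)$ be the law of $(a_{\sigma(e)})_{e\in E_\infty}$, where $\sigma(1),\sigma(2),\dots$ are independent and uniform in $[n]$. Entries with $|\sigma(e)|<d$ are set to a fixed base point. We use base points $z_0\in Z$, $\delta_{z_0}\in\mathcal P$ and $(\delta_{z_0},\delta_{z_0})\in\mathcal P^2$. For $S=\{0,1\}$, convergence in $\mathcal D(S)$ is the usual convergence of dense $d$-uniform hypergraphs.

Let $\Gamma:\mathcal D(\mathcal P)\to\mathcal D(Z)$ be the continuous map that replaces each entry $q_e$ by a conditionally independent sample from $q_e$.

Let $Y$ be any exchangeable $Z$-valued array. By the Aldous–Hoover theorem (see [2]), we may assume it has the following form. There are independent uniform variables $\xi_A\in[0,1]$, for $A\subset\mathbb N$ with $|A|<d$, and an *environment*
$$\pi_e=w\big((\xi_A)_{A\subsetneq e}\big)\in\mathcal P,$$
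where $w$ is Borel and invariant under permutations of $e$. Given $\xi$, the $Y_e$ are independent with laws $\pi_e$.

Let $\Sigma_k\subseteq\mathcal P^{E_k}$ be the support of the law of $\pi|_k$. A random $\mathcal P$-valued array $p$ is *admissible* if $p|_k\in\Sigma_k$ a.s. for every $k\ge d$.

**Theorem B.** *For every exchangeable array $Y$, the sequence $\operatorname{Emp}(Y|_n)$ satisfies the LDP in $\mathcal D(Z)$ with speed $N_n$ and good rate function*
$$I(\mu)=\min\big\{\mathbb E\,H(q_{[d]}|p_{[d]})\ :\ \operatorname{law}(p,q)\in\mathcal D(\mathcal P^2),\ p\text{ admissible},\ \Gamma(\operatorname{law}q)=\mu\big\}.$$

The case $d=1$ goes back to Dinwoodie and Zabell [9]. For $d\ge3$, earlier work, notably Lubetzky and Zhao [17] and Cook, Dembo and Pham [6], concerns hypergraphs with independent edges. At the end of Section 4 we extend Theorems A and B to Polish $Z$ under a tightness assumption. This includes the non-compact case left open in [10].

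### 1.3 The chromatic number

For an ordinary graphon $W$, put $L=-\log(1-W)$. For bounded $g\ge0$ define
$$\Phi(g)=\sup_{S:\ \int_S g>0}\frac{\int_{S\times S}L(x,y)g(x)g(y)\,dx\,dy}{\int_S g},\qquad \varphi_*(W)=\inf\Big\{\sum_a\Phi(g_a):\sum_a g_a=1\Big\}.$$
Here $\Phi(0)=0$, and the infimum is over finite families of functions $g_a\ge0$.

Bollobás [3] determined $\chi(\mathbb G(n,W))$ asymptotically for constant $W$. Martinsson, Panagiotou, Su and Trujić [19] did so for block models, and conjectured that $\chi\sim\varphi_*(W)\,n/(2\log n)$ in general. We use the equivalent formula of Isaev and Kang [14], who noted that an upper bound on $W$ is needed and stated the conjecture for $0<\inf W\le\sup W<1$.

Isaev and Kang proved the conjecture for uniform limits of step graphons and for block-increasing graphons. They proved the upper bound for Riemann integrable graphons. They also asked whether $(\log n/n)\,\mathbb E\chi$ converges at all.

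**Theorem C.** *If $\operatorname{ess\,sup}W<1$, then*
$$\frac{2\log n}{n}\,\chi(\mathbb G(n,W))\longrightarrow\varphi_*(W)$$
*in probability and in mean. The hypothesis cannot be dropped, even when $\operatorname{ess\,inf}W>0$ and $\varphi_*(W)<\infty$.*

### 1.4 Method

At speed $n^2$, the environment $(W(X_i,X_j))$ can be atypical at no cost, and its ordinary cut limit does not determine the cost of further deviations. For example, a quasirandom $\{0,1\}$-valued environment is cut-close to the constant $1/2$, yet it leaves no randomness in the graph.

We therefore use the idea of Abraham, Delmas and Weibel [1], going back to Lovász and Szegedy [16] for compact spaces: the limit of a weighted graph should record the local *distribution* of the weights. We apply it with weights that are themselves pairs of edge laws. Two facts then drive the proof. Every pattern in $\Sigma_k$ can be planted on a macroscopic scale at negligible cost. In the limit, the local distribution of the environment can be reweighted for free.

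The covering argument in Lemma 1 follows [5, 6]. Density points were used for cliques in $\mathbb G(n,W)$ by Doležal, Hladký and Máthé [11]. Theorem C uses only the density-point step of our method, combined with duality and the colouring scheme of [3, 19].

## 2. Preliminaries

We use three standard properties of entropy.

* **(E1)** $H(q|p)=\sup_{\theta\in C(Z)}[q(\theta)-p(e^\theta)+1]$. So $H$ is jointly lower semicontinuous and satisfies Jensen's inequality in $(p,q)$.
* **(E2)** If $\nu$ has marginals $q_e$, then $\sum_eH(q_e|p_e)\le H(\nu|\bigotimes_e p_e)$, with equality when $\nu$ is a product measure.
* **(E3)** $Q(A)\log(1/P(A))\le H(Q|P)+\log2$ for every event $A$.

If $a$ has law $\alpha\in\mathcal D(S)$, then
$$\operatorname{Emp}(a|_n)\to\alpha\quad\text{in probability.}\tag{1}$$
Indeed, let $F$ be continuous on $S^{E_k}$. Up to $O(1/n)$, its integral against $\operatorname{Emp}(a|_n)$ is an average over injections $[k]\to[n]$. Each term has mean $\int F\,d\alpha$. Terms with disjoint images are independent, so the variance is $O(1/n)$.

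For $q\in\mathcal P^{E_n}$ write $\langle q\rangle=\Gamma(\operatorname{Emp}q)$ and $\mathbb P_q=\bigotimes_eq_e$. We identify $y\in Z^{E_n}$ with $(\delta_{y_e})_e$, so that $\langle y\rangle=\operatorname{Emp}(y)$.

A *test* is a function $\tau(\mu)=\int\prod_{e\in E_v}g_e(y_e)\,d\mu(y)$, with $v\ge d$ and $g_e\in C(Z,[0,1])$. By Stone–Weierstrass, some sequence of tests $\tau_1,\tau_2,\dots$ separates points. Thus
$$\rho(\mu,\mu')=\sum_j2^{-j}|\tau_j(\mu)-\tau_j(\mu')|$$
metrizes $\mathcal D(Z)$.

Define $q[g]:[n]^d\to[0,1]$ by $q[g](x)=q_{\{x_1,\dots,x_d\}}(g)$, with value $g(z_0)$ if $x$ has a repeated coordinate. Then
$$\tau\langle q\rangle=n^{-v}\sum_{x\in[n]^v}\ \prod_{e\in E_v}q[g_e](x_e),\qquad x_e=(x_i)_{i\in e}.$$
Under $\mathbb P_q$, the variable $\tau\langle y\rangle$ has mean $\tau\langle q\rangle+O(1/n)$ and variance $O(1/n)$, as in (1). Hence for each $\varepsilon>0$,
$$\sup_{q\in\mathcal P^{E_n}}\mathbb P_q\big(\rho(\langle y\rangle,\langle q\rangle)\ge\varepsilon\big)\to0.\tag{2}$$

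A *cylinder intersection* is a set $C=C_1\cap\dots\cap C_d\subseteq[n]^d$, where membership in $C_i$ does not depend on the $i$th coordinate. There are at most $2^{dn^{d-1}}$ of them. Put
$$\|f\|_\square=\max_C n^{-d}\Big|\sum_{x\in C}f(x)\Big|.$$
The usual counting lemma holds:
$$|\tau\langle q\rangle-\tau\langle q'\rangle|\le\sum_{e\in E_v}\|q[g_e]-q'[g_e]\|_\square .$$
To see this, change one factor $e$ at a time and fix the variables outside $e$. Every other factor omits a variable of $e$. Their product therefore has the form $u_1\cdots u_d$, where $u_i$ is $[0,1]$-valued and does not depend on the $i$th variable. By multilinearity, the extreme cases have $\{0,1\}$-valued $u_i$.

Consequently, for each $\varepsilon>0$ there are a finite set $\mathcal G\subset C(Z,[0,1])$ and $\eta>0$, independent of $n$, such that
$$\max_{g\in\mathcal G}\|q[g]-q'[g]\|_\square\le\eta\quad\Longrightarrow\quad\rho(\langle q\rangle,\langle q'\rangle)\le\varepsilon.\tag{3}$$

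**Lemma 1.** *For each $\varepsilon>0$ there is $K$ with the following property. Let $n\ge d$, $p\in\mathcal P^{E_n}$, and let $F\subseteq\mathcal D(Z)$ be Borel with $\mathbb P_p(\langle y\rangle\in F)>0$. Then some $q\in\mathcal P^{E_n}$ satisfies*
$$\rho(\langle q\rangle,F)\le\varepsilon,\qquad\sum_eH(q_e|p_e)\le-\log\mathbb P_p(\langle y\rangle\in F)+Kn^{d-1}.$$

*Proof.* Take $\mathcal G,\eta$ from (3) and put $t=\eta/2$. We first build a net, as in Frieze and Kannan [12]. Given $f:[n]^d\to[0,1]$, start from $h=0$. While $\|f-h\|_\square>t$, add $\pm t\mathbf 1_C$ to $h$, using a witnessing set $C$ and its sign. Each step lowers the normalized $\|f-h\|_2^2$ by at least $t^2$, so there are at most $t^{-2}$ steps. The possible outputs form a $t$-net of size $e^{O(n^{d-1})}$.

Classify $y\in Z^{E_n}$ by the first net point within $t$ of $y[g]$, for each $g\in\mathcal G$. This gives at most $e^{Kn^{d-1}}$ Borel cells. Some cell meets $\{\langle y\rangle\in F\}$ in a set $A$ with
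$$\mathbb P_p(A)\ge e^{-Kn^{d-1}}\,\mathbb P_p(\langle y\rangle\in F).$$

Let $q_e$ be the marginals of $\nu=\mathbb P_p(\cdot\,|A)$. Since $H(\nu|\mathbb P_p)=-\log\mathbb P_p(A)$, (E2) gives the entropy bound. Fix $y'\in A$. As $q[g]=\int y[g]\,d\nu(y)$, we have $\|q[g]-y'[g]\|_\square\le\eta$ for all $g\in\mathcal G$. Now apply (3). ∎

## 3. Proof of Theorem B

For $\alpha=\operatorname{law}(p,q)\in\mathcal D(\mathcal P^2)$, put
$$\mathcal H(\alpha)=\mathbb E\,H(q_{[d]}|p_{[d]}),\qquad\Gamma_2\alpha=\Gamma(\operatorname{law}q).$$
Let $\mathcal A$ be the set of $\alpha$ for which $p$ is admissible. It is compact, because each $\Sigma_k$ is closed. The map $\Gamma_2$ is continuous, and $\mathcal H$ is lower semicontinuous by (E1). So the minimum defining $I$ is attained, and $\{I\le c\}=\Gamma_2(\mathcal A\cap\{\mathcal H\le c\})$ is compact.

### Upper bound

Let $F$ be closed, and suppose that
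$$c=\liminf_n\,-N_n^{-1}\log\mathbb P(\langle Y|_n\rangle\in F)$$
is finite. Pass to a subsequence attaining $c$. We must show that $\inf_FI\le c$.

Since $\pi|_n\in\Sigma_n$ a.s., some $p^n\in\Sigma_n$ satisfies
$$\mathbb P_{p^n}(\langle y\rangle\in F)\ge\tfrac12\,\mathbb P(\langle Y|_n\rangle\in F).$$
Fix $\varepsilon>0$ and let $q^n$ be given by Lemma 1. By compactness, we may assume that $\alpha_n=\operatorname{Emp}(p^n,q^n)$ converges to some $\alpha\in\mathcal D(\mathcal P^2)$.

By exchangeability, pulling back along an injection $[k]\to[n]$ maps $\Sigma_n$ into $\Sigma_k$. Hence $\alpha_n(p|_k\in\Sigma_k)\ge1-k^2/n$, and $\alpha\in\mathcal A$ by the portmanteau theorem. Also
$$\mathcal H(\alpha_n)=d!\,n^{-d}\sum_eH(q^n_e|p^n_e)\le c+o(1).$$
So $\mathcal H(\alpha)\le c$ and $\rho(\Gamma_2\alpha,F)\le\varepsilon$. As $\varepsilon$ is arbitrary, the compact set $\{I\le c\}$ meets $F$.

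### Lower bound

Let $I(\mu)<\infty$ and $\varepsilon>0$. It suffices to prove
$$\liminf_n N_n^{-1}\log\mathbb P\big(\rho(\langle Y|_n\rangle,\mu)<3\varepsilon\big)\ge-I(\mu)-2\varepsilon.\tag{4}$$
Take $\mathcal G,\eta$ from (3).

**Step 1: a finite pattern.** Restrict a minimizer for $I(\mu)$ to $[k]$. By (1), $\langle q|_k\rangle\to\mu$ in probability. By Markov's inequality, the average of $H(q_e|p_e)$ over $E_k$ is less than $I(\mu)+\varepsilon$ with probability at least $\varepsilon/(I(\mu)+\varepsilon)$. We can therefore fix $k\ge\max(d,4d^2/\eta)$ and deterministic $p\in\Sigma_k$, $q\in\mathcal P^{E_k}$ with
$$\rho(\langle q\rangle,\mu)<\varepsilon,\qquad N_k^{-1}\sum_{e\in E_k}H(q_e|p_e)<I(\mu)+\varepsilon.\tag{5}$$

For $u\in\mathcal P$ write $T_\theta u=e^\theta u/u(e^\theta)$. We may assume that $q_e=T_{\theta_e}p_e$ with $\theta_e\in C(Z)$. Indeed, first truncate $\log(dq_e/dp_e)$ above and below. Then approximate the truncation $p_e$-a.e. by uniformly bounded continuous functions. By dominated convergence, both the tilted measures and their entropies converge, so (5) can be preserved.

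The maps $u\mapsto T_{\theta_e}u$ and $u\mapsto H(T_{\theta_e}u|u)$ are continuous. The second is bounded by $b=2\max_e\|\theta_e\|_\infty$. Fix $0<\gamma\le\eta/4$ with $(1+b)\gamma<\varepsilon$. Choose open neighbourhoods $O_e$ of $p_e$ such that, for $u\in O_e$ and $g\in\mathcal G$,
$$|(T_{\theta_e}u)(g)-q_e(g)|<\gamma,\qquad H(T_{\theta_e}u|u)<H(q_e|p_e)+\gamma.\tag{6}$$

**Step 2: planting the pattern.** Since $p\in\Sigma_k$, the set of $(\xi_A)_{A\subseteq[k],\,|A|<d}$ for which $\pi_e\in O_e$ for all $e\in E_k$ has positive measure. By the Lebesgue density theorem, it fills a proportion at least $1-\gamma/2$ of some product $\prod_AB_A$ of nondegenerate intervals.

Let $\kappa:[n]\to[k]$ have fibres of size $n/k+O(1)$. Call $A\subseteq[n]$ *transversal* if $\kappa$ is injective on $A$. Call a transversal $e\in E_n$ *bad* if $\pi_e\notin O_{\kappa(e)}$.

Consider the event that $\xi_A\in B_{\kappa(A)}$ for every transversal $A$ with $|A|<d$. It has probability $e^{-O(n^{d-1})}$. Conditionally on it, for transversal $e$, the family $(\xi_A)_{A\subsetneq e}$ is uniform on $\prod_{A\subsetneq e}B_{\kappa(A)}$. By the symmetry of $w$, such an $e$ is then bad with probability at most $\gamma/2$. Markov's inequality gives
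$$\mathbb P(\text{at most }\gamma N_n\text{ sets are bad})\ge e^{-O(n^{d-1})}.\tag{7}$$

**Step 3: tilting.** Fix an environment $\pi\in\mathcal P^{E_n}$ with at most $\gamma N_n$ bad sets. The following estimates are uniform in $\pi$. Put $r_e=T_{\theta_{\kappa(e)}}\pi_e$ for transversal $e$, and $r_e=\pi_e$ otherwise.

Each member of $E_k$ is the image of $(1+o(1))(n/k)^d\le(1+o(1))N_n/N_k$ transversal sets. By (5) and (6), for large $n$,
$$N_n^{-1}H(\mathbb P_r|\mathbb P_\pi)\le I(\mu)+\varepsilon+\gamma+b\gamma+o(1)\le I(\mu)+2\varepsilon .$$

Let $q^\kappa_e=q_{\kappa(e)}$ for transversal $e$, and $q^\kappa_e=\delta_{z_0}$ otherwise. Then $\langle q^\kappa\rangle\to\langle q\rangle$ as $n\to\infty$. Counting non-bad transversal tuples, bad tuples and the remaining tuples separately gives, for $g\in\mathcal G$,
$$\|r[g]-q^\kappa[g]\|_\square\le\gamma+\gamma+d^2/k+o(1)\le\eta .$$
By (3) and (5), $\rho(\langle r\rangle,\mu)\le2\varepsilon$ for large $n$.

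By (2), the event $\{\rho(\langle y\rangle,\mu)<3\varepsilon\}$ has $\mathbb P_r$-probability $1-o(1)$. By (E3), its $\mathbb P_\pi$-probability is at least $\exp(-(I(\mu)+2\varepsilon+o(1))N_n)$. Together with (7), this proves (4). ∎

## 4. Proof of Theorem A

Now $d=2$. We use the following result [1, Theorems 1.3–1.5 and §3.5], with symmetric sampling as in §6 of that paper.

> For compact $S$, the space $\widetilde{\mathcal W}(S)$ is compact, and the map $U\mapsto\operatorname{law}\mathbb G(\infty,U)$ on it is continuous and injective.

This map sends the step function of $a$ to $\operatorname{Emp}(a)$. By (1), it is therefore a homeomorphism onto $\mathcal D(S)$. We identify the two spaces for $S=Z$, $\mathcal P$ and $\mathcal P^2$.

Apply Theorem B with $\pi_{ij}=W(X_i,X_j)$. Since $N_n\sim n^2/2$, it remains to prove that $I=2R_W$.

A probability-graphon $\mathbf V$ on $\mathcal P$ takes values in $\mathcal P(\mathcal P(Z))$. Its image under $\Gamma$ is its barycentre
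$$\overline{\mathbf V}(x,y)=\int p\ \mathbf V(x,y;dp).$$
Call $\mathbf V$ admissible if $\mathbb G(\infty,\mathbf V)$ is admissible.

**Lemma 2.** $\mathrm{RN}(W)=\{\overline{\mathbf V}:\mathbf V\text{ admissible}\}$.

*Proof.* The right side is compact, being the continuous image of a compact set. It contains $W^\psi$ for every nonsingular $\psi$, because $\mathbf V(x,y)=\delta_{W^\psi(x,y)}$ is admissible. So it contains $\mathrm{RN}(W)$.

Conversely, let $\mathbf V$ be admissible. By (1), there are $p^k\in\Sigma_k$ with $\langle p^k\rangle\to\overline{\mathbf V}$. Fix a metric on $\mathcal P$. The set of $x\in[0,1]^k$ for which $W(x_i,x_j)$ is within $1/k$ of $p^k_{ij}$ for all $i\ne j$ has positive measure. So it fills a proportion at least $1-1/k$ of some product $B_1\times\dots\times B_k$ of nondegenerate intervals.

Let $\psi_k$ map the $i$th interval of length $1/k$ affinely onto $B_i$. This map is nonsingular. Outside a set of measure $2/k$, the function $W^{\psi_k}$ is within $1/k$ of the step function of $p^k$. Hence $\tau(W^{\psi_k})-\tau\langle p^k\rangle\to0$ for every test $\tau$, and $W^{\psi_k}\to\overline{\mathbf V}$. ∎

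**Lemma 3.** *If $\mathbf V$ is admissible and $\mathbf V'(x,y)\ll\mathbf V(x,y)$ for a.e. $(x,y)$, then $\mathbf V'$ is admissible.*

*Proof.* For a.e. $x\in[0,1]^k$, the measure $\bigotimes_{i<j}\mathbf V(x_i,x_j)$ is carried by $\Sigma_k$. The measure $\bigotimes_{i<j}\mathbf V'(x_i,x_j)$ is absolutely continuous with respect to it. ∎

**Proof that $2R_W\le I$.** Let $I(U)<\infty$. A minimizer is a probability-graphon $\mathbf M$ on $\mathcal P^2$. Let $V(x,y)$ and $U'(x,y)$ be the means of $p$ and $q$ under $\mathbf M(x,y)$. Then $U'\sim U$, and $V\in\mathrm{RN}(W)$ by Lemma 2. Jensen's inequality gives $\int H(U'|V)\le I(U)$.

**Proof that $I\le2R_W$.** Let $U'\sim U$ and $V\in\mathrm{RN}(W)$ satisfy $\int H(U'|V)<\infty$. By Lemma 2, $V^\psi=\overline{\mathbf V}^{\psi'}$ a.e. for some admissible $\mathbf V$ and measure-preserving $\psi,\psi'$. Replacing $(U',V,\mathbf V)$ by $(U'^{\,\psi},V^\psi,\mathbf V^{\psi'})$, we may assume that $V=\overline{\mathbf V}$ a.e.

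Choose densities $f_{xy}=dU'(x,y)/dV(x,y)$ that are jointly measurable and symmetric in $x,y$. Fix $(x,y)$ outside a null set and suppress it from the notation. Let $\mathbf M$ be the law of $(p,q)$, where
$$p\text{ has law }p(f)\,\mathbf V(dp),\qquad q=\frac{f\,p}{p(f)} .$$
This is well defined because $\int p(f)\,\mathbf V(dp)=V(f)=1$. By Lemma 3, the first marginal of the probability-graphon $\mathbf M$ is admissible. The mean of $q$ is $fV=U'$. Finally,
$$\int H(q|p)\,d\mathbf M=\int\big[p(f\log f)-p(f)\log p(f)\big]\,\mathbf V(dp)\le V(f\log f)=H(U'|V),$$
since $\int p(f)\log p(f)\,\mathbf V(dp)\ge0$ by Jensen's inequality. Integrating over $(x,y)$ gives $I(U)\le\int H(U'|V)$.

The two inequalities also show that the minimum defining $R_W$ is attained. ∎

**Corollary.** *Theorems A and B hold for Polish $Z$, provided that the support $\Sigma_d$ of the law of $\pi_{[d]}$ is tight. For Theorem A, this support is the essential range of $W$.*

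*Proof.* Embed $Z$ topologically as a Borel subset of a compact metric space $\bar Z$. By Prokhorov's theorem, $\Sigma_d$ is compact, so it is also the support in $\mathcal P(\bar Z)$. If $I(\mu)<\infty$, a minimizer has $q_e\ll p_e\in\mathcal P(Z)$ a.s. So $\mu$ is carried by $Z$-valued arrays. Likewise $\mathrm{RN}(W)\subseteq\widetilde{\mathcal W}(Z)$, by Lemma 2.

The spaces $\mathcal D(Z)$ and $\widetilde{\mathcal W}(Z)$ carry the topologies induced from $\mathcal D(\bar Z)$ and $\widetilde{\mathcal W}(\bar Z)$. For the second space, this holds because cut convergence is equivalent to convergence in law of the samples [1, Theorem 1.5]. An LDP restricts to any measurable subspace of full measure that contains all points of finite rate [7, Lemma 4.1.5]. ∎

## 5. Proof of Theorem C

After changing $W$ on a null set, assume that $0\le L\le M$ for some $M>0$. "Whp" means with probability tending to 1.

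Write $Q(h)=\iint L(x,y)h(x)h(y)\,dx\,dy$. Then
$$\Phi(g)=\sup\Big\{Q(h)\Big/\!\int h\ :\ 0\le h\le g,\ \int h>0\Big\}.$$
Indeed, every such $h$ is a weak $L^2$ limit of functions $g\mathbf 1_S$, and the integral operator with kernel $L$ is compact.

For $S\subseteq[n]$ put $\ell(S)=\sum_{\{i,j\}\subseteq S}L(X_i,X_j)$, summed over unordered pairs of distinct vertices. Given $X$, the set $S$ is independent with probability $e^{-\ell(S)}$.

### 5.1 Lower bound

**Lemma 4.** *There is $f:[0,1]\to[0,M]$ with $\int f=\varphi_*(W)$ such that, for every $k$ and a.e. $x\in[0,1]^k$,*
$$\sum_{i=1}^kf(x_i)\le M+D(x),\qquad D(x)=\max_{\emptyset\ne S\subseteq[k]}\frac1{|S|}\sum_{i,j\in S,\ i\ne j}L(x_i,x_j).$$

*Proof.* For bounded $g\ge0$, let $\Phi_*(g)$ be the infimum of $\sum_a\Phi(g_a)$ over finite decompositions $g=\sum_ag_a$ with $g_a\ge0$. This functional is positively homogeneous and subadditive, and $\Phi_*(g)\le\Phi(g)\le M\int g$. It is also monotone: if $g\le g'$, multiply a decomposition of $g'$ by $g/g'$ and use the monotonicity of $\Phi$.

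Thus $g\mapsto\Phi_*(g^+)$ is sublinear on $L^\infty$. By Hahn–Banach, it dominates a linear functional $\Lambda$ with $\Lambda(1)=\varphi_*(W)$. For $g\ge0$ we have $0\le\Lambda(g)\le M\int g$. So $\Lambda(g)=\int fg$ for some $0\le f\le M$, and
$$\int fg\le\Phi(g)\quad\text{for all bounded }g\ge0.\tag{8}$$

For a.e. $x$, the $x_i$ are distinct interior Lebesgue points of $f$, and every $(x_i,x_j)$ with $i\ne j$ is a Lebesgue point of $L$. Fix such an $x$. For small $r>0$, put $B_i=[x_i-r,x_i+r]$ and $g=(2r)^{-1}\sum_i\mathbf 1_{B_i}$. Let $\eta$ be the maximum over $i\ne j$ of the average of $|L-L(x_i,x_j)|$ on $B_i\times B_j$, with $\eta=0$ if $k=1$. Then $\eta\to0$ as $r\to0$.

Let $0\le h\le g$ and $t_i=\int_{B_i}h\in[0,1]$. The square $B_i\times B_i$ contributes at most $Mt_i$ to $Q(h)$. For $i\ne j$, the contribution of $B_i\times B_j$ is at most
$$L(x_i,x_j)t_it_j+\min(\eta,Mt_it_j)\le L(x_i,x_j)t_it_j+\sqrt{M\eta}\;\frac{t_i+t_j}2 .$$
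Consider a random set $S$ containing each $i$ independently with probability $t_i$. Taking expectations in $\sum_{i\ne j\in S}L(x_i,x_j)\le D(x)|S|$ gives
$$\sum_{i\ne j}L(x_i,x_j)t_it_j\le D(x)\sum_it_i.$$
Hence $\Phi(g)\le M+D(x)+k\sqrt{M\eta}$. Apply (8) and let $r\to0$. ∎

The expected number of nonempty independent sets $S$ with $\ell(S)>|S|\log(n\log n)$ is at most
$$\sum_{s\ge1}\binom ns(n\log n)^{-s}\le e^{1/\log n}-1=o(1).$$
Subsets of independent sets are independent. So, by Lemma 4, whp every independent set $T$ satisfies
$$\sum_{i\in T}f(X_i)\le M+2\log(n\log n).$$
Also, whp $\sum_{i\le n}f(X_i)=(\varphi_*(W)+o(1))n$. Summing over colour classes gives $\chi\ge(\varphi_*(W)-o(1))\,n/(2\log n)$ whp.

### 5.2 Upper bound

**Lemma 5.** *Fix $C,\varepsilon>0$ and condition on $X$. Let $\mathcal F$ be a nonempty family of $k$-subsets of $[n]$, where $2\le k\le C\log n$. Suppose that:*

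1. *each $S\subseteq[n]$ lies in at most $(\log^4n/n)^{|S|}\,|\mathcal F|$ members of $\mathcal F$;*
2. *$\ell(S)\le(1-\varepsilon)|S|\log n$ whenever $S\subseteq T\in\mathcal F$.*

*Then, for $n\ge n_0(M,C,\varepsilon)$, some member of $\mathcal F$ is independent with probability at least $1-\exp(-n^{3/2})$.*

*Proof.* Choose $\mathcal F'\subseteq\mathcal F$, of size at least $|\mathcal F|/(Mk^2+1)$, on which $\ell$ varies by at most 1. Janson's inequality [15, Theorem 2.14] bounds the probability that no member of $\mathcal F'$ is independent by $\exp(-\mu^2/(2\Delta))$, where
$$\mu=\sum_{T\in\mathcal F'}e^{-\ell(T)},\qquad\Delta=\sum_{T,T'\in\mathcal F',\ |T\cap T'|\ge2}e^{-\ell(T)-\ell(T')+\ell(T\cap T')}.$$
Summing over the possible intersections gives
$$\frac\Delta{\mu^2}\le e^2(Mk^2+1)\sum_{s=2}^k\Big(\frac{k\log^4n}n\Big)^s\min\big(e^{Ms^2/2},\,n^{(1-\varepsilon)s}\big).$$
Terms with $s\le\sqrt{\log n}$ are at most $n^{-(1-o(1))s}$. The other terms are at most $n^{-(\varepsilon-o(1))s}\le n^{-2}$. So $\Delta/\mu^2\le n^{-2+o(1)}$. ∎

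**Lemma 6.** *Whp $\chi(\mathbb G(n,W))\le(\Phi(1)+o(1))\,n/(2\log n)$.*

*Proof.* Fix $\varepsilon\in(0,1/2)$ and put $\eta=\varepsilon^4/(2M)$. Partition $[0,1]$ into equal intervals $J_1,\dots,J_m$, and let $L'$ be obtained by averaging $L$ over each $J_a\times J_b$. Choose $m$ so that $\|L-L'\|_1<\eta$.

Whp each set $V_a=\{i:X_i\in J_a\}$ has at least $(1-\varepsilon)n/m$ elements, and $\sum_{i\ne j}|L-L'|(X_i,X_j)\le\eta n^2$. Fix such an $X$. Let $k$ be the largest multiple of $m$ with
$$k\le\frac{2(1-\varepsilon)\log n}{\Phi(1)+\varepsilon}.$$

Take any sets $R_a\subseteq V_a$ of size $\lceil\varepsilon n/m\rceil$. Form $T$ by choosing a uniform $(k/m)$-subset of each $R_a$, independently. Then $\mathbb P(S\subseteq T)\le(k/(\varepsilon n))^{|S|}$ for every $S$. By Markov's inequality, at least half of the choices satisfy
$$\sum_{i,j\in T,\ i\ne j}|L-L'|(X_i,X_j)\le2\eta k^2/\varepsilon^2 .$$
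These choices form a family $\mathcal F$ that satisfies condition 1 of Lemma 5.

Let $S\subseteq T\in\mathcal F$ and $s=|S|$. Define $h=m|S\cap V_a|/k$ on $J_a$. Then $0\le h\le1$ and $\int h=s/k$, so
$$\sum_{i,j\in S}L'(X_i,X_j)=k^2Q(h)\le\Phi(1)ks.$$
Bounding a minimum by the geometric mean, we get
$$2\ell(S)\le\Phi(1)ks+\min(Ms^2,\,2\eta k^2/\varepsilon^2)\le(\Phi(1)+\varepsilon)ks.$$
This gives condition 2.

There are at most $2^n$ choices of $(R_a)_a$. By Lemma 5, whp every choice contains an independent set with $k/m$ vertices in each $R_a$. Remove such sets greedily until some $V_a$ has fewer than $\lceil\varepsilon n/m\rceil$ vertices left. This uses at most $n/k$ colours and leaves at most $3\varepsilon n$ vertices.

For the remaining vertices, put $k'=\lfloor(\log n)/M\rfloor$. Apply Lemma 5, with $1/2$ in place of $\varepsilon$, to the family of all $k'$-subsets of a set of size $\lceil n/\log^2n\rceil$. By a union bound, whp every set of that size contains an independent $k'$-set. So the remaining vertices need at most $3\varepsilon n/k'+\lceil n/\log^2n\rceil$ colours. In total,
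$$\chi\le\Big(\frac{\Phi(1)+\varepsilon}{1-\varepsilon}+6M\varepsilon+o(1)\Big)\frac n{2\log n}.$$
Let $\varepsilon\to0$. ∎

Now let $1=\sum_ag_a$ be a finite decomposition with $g_a\ge0$ and $\alpha_a=\int g_a>0$. Give vertex $i$ the label $a$ with probability $g_a(X_i)$, independently. Whp there are $n_a=(\alpha_a+o(1))n$ vertices with label $a$.

Given the labels, these vertices induce a graph distributed as $\mathbb G(n_a,W^{\psi_a})$, where $\psi_a$ pushes $\lambda$ forward to $(g_a/\alpha_a)\lambda$. If $0\le h\le1$, the push-forward of $h\lambda$ under $\psi_a$ has density at most $g_a/\alpha_a$. So the quantity $\Phi(1)$ for $W^{\psi_a}$ is at most $\Phi(g_a)/\alpha_a$.

Colour the label classes separately using Lemma 6. Whp this gives
$$\chi\le\Big(\sum_a\Phi(g_a)+o(1)\Big)\frac n{2\log n}.$$
Taking the infimum over decompositions, and using §5.1, proves convergence in probability.

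Changing the randomness attached to one vertex changes $\chi$ by at most 1. So $\operatorname{Var}\chi\le n$ by the Efron–Stein inequality, and convergence in mean follows.

### 5.3 The hypothesis cannot be dropped

Take disjoint intervals $B_j$ of length $2^{-j}$, for $j\ge1$, and define $W=1-e^{-L}$ by
$$L=\tfrac1{10}+\sum_j2^j\,\mathbf 1_{B_j\times B_j}.$$
For $0\le h\le1$ we have $Q(h)\le1.1\int h$. Hence $\varphi_*(W)\le1.1$.

Let $n=\lceil\exp(0.9\cdot2^j)\rceil$ with $j\to\infty$. Whp $(0.9+o(1))\,n/\log n$ of the $X_i$ lie in $B_j$. The expected number of non-edges among these vertices is at most $n^2e^{-2^j}=O(n^{8/9})$. Deleting one endpoint of each non-edge leaves, whp, a clique of size $(0.9-o(1))\,n/\log n$. So along this sequence, whp $(2\log n/n)\,\chi\ge1.8-o(1)>\varphi_*(W)$. ∎
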